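\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathrm{fS}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\title[Whitney extension for nonlinear function spaces]
{Whitney extension for nonlinear function spaces:\\ an elementary proof}
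\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roberts and Schmeding showed that compactly supported sections of a
vector bundle can be extended, continuously and linearly, from a closed
set satisfying a cusp condition. They deduced that restriction to a
submanifold with corners, or to a compact submanifold with rough
boundary, is a submersion between manifolds of smooth maps. We give a
short self-contained proof of both theorems. The extension operator is
an explicit series built from polynomials that match averages of
derivatives on balls of increasing size. No earlier extension theorem
and no splitting or open mapping theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{Wh} determined which jets on a closed subset of $\R^d$ come
from smooth functions. For jets of infinite order the extension cannot
always be chosen to depend continuously and linearly on the data. Such a
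choice is possible for half-spaces \cite{Se}, for Lipschitz domains
\cite{St}, and for sets whose outward cusps are at worst polynomial
\cite{Fr}. Roberts and Schmeding \cite{RS} studied the corresponding
question for maps between manifolds.

\begin{problem}
Let $M$ and $N$ be manifolds and let $C\subset M$ be closed. When is the
restriction map $C^\infty(M,N)\to C^\infty(C,N)$ a submersion?
\end{problem}

In canonical charts this asks for an extension operator for sections of
a vector bundle, and that is where the difficulty lies. The solution in
\cite{RS} rests on three substantial results. A theorem of Bierstone
\cite[Proposition~2.16]{Bi} turns smooth functions on $C$ into Whitney
jets, Whitney's theorem extends the jets, and a theorem of Frerick
\cite[Theorem~3.16]{Fr} provides a continuous linear choice of extension.
The last of these belongs to the approach through the splitting theory of
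Fr\'echet spaces that goes back to Tidten \cite{Ti}. The later treatments
of Gl\"ockner \cite{Gl} and Michor \cite{Mi2} also take the scalar
extension operator for such sets from the literature. Here we construct
the operator directly, using integration by parts, the fundamental
theorem of calculus and Taylor's formula.

\subsection*{Statement of results}

Let $M$ and $N$ be finite-dimensional $\sigma$-compact manifolds without
boundary, and fix a Riemannian metric on $M$. The cusp condition is
recalled in Definition~\ref{def:cusp}, and submanifolds with rough
boundary in Definition~\ref{def:rough}. As in \cite{RS}, these
submanifolds have the same dimension as $M$.

\begin{theoremA}
Let $C\subset M$ be a closed set satisfying the cusp condition and let
$E\to M$ be a vector bundle of finite rank. Then
$\res_C\colon\Gamma_c(M,E)\to\Gamma_c(C,E)$ has a continuous linear right
inverse.
\end{theoremA}

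\begin{theoremB}
Let $C\subset M$ be closed. Suppose that $C$ is a submanifold with rough
boundary (for instance, with corners), or that it satisfies the cusp
condition. Then
$\res^M_C\colon C^\infty_{\fS}(M,N)\to C^\infty_{\fS}(C,N)$ is a
submersion of locally convex manifolds.
\end{theoremB}

\begin{corollaryC}
If $C\subset D\subset M$ are two sets as in Theorem~B, then
$\res^D_C\colon C^\infty_{\fS}(D,N)\to C^\infty_{\fS}(C,N)$ is a
submersion.
\end{corollaryC}

These statements contain the results of the same names in \cite{RS},
where $C$ in Theorem~B is required to have corners or to be compact with
rough boundary. The additional cases of Theorem~B are due to Gl\"ockner
\cite{Gl}. The contribution of this paper is the proof.

The idea is the following. To approximate a function $f$ at scale $t$
near a point of $C$, take the polynomial whose derivatives of order $j$
have the same averages as those of $f$ on a nearby ball in $C$ of radius
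$t^{1/(j+1)}$. Each of these averages is bounded by a multiple of
$t^{-1}\sup|f|$, with an exponent that does not depend on $j$. In
estimating the error, each passage from order $j$ to order $j+1$ gains a
factor $t^{s/(j+1)}$, for a fixed $s>0$. The harmonic series diverges, so
the error is smaller than every power of $t$.

Several ingredients have precedents. Matching averages of derivatives on
a single ball is the usual route to higher-order Poincar\'e inequalities.
Letting the node depend on the order of the derivative is
Abel--Goncharov interpolation; see \cite{CMS} for several variables.
Paw{\l}ucki and Ple\'sniak \cite{PP} built extension operators as
telescoping series of cut-off Lagrange polynomials on sets with a Markov
inequality, and A.~Goncharov \cite{Go} modified their method. The closest
construction we know is that of Frerick, Jord\'a and Wengenroth
\cite{FJW1,FJW2}, who insert into Whitney's formula polynomials of
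growing degree whose coefficients are integrals of $f$. In \cite{FJW2}
the measures involved come from a moment problem solved by duality. We
have not found the radii $t^{1/(j+1)}$, or the resulting proof of
Lemma~\ref{lem:poly}, in the literature. The passage from local to global
and the reduction of Theorem~B to the linear case follow the plan of
\cite{RS}.

Section~\ref{sec:prelim} fixes notation. The operator is constructed in
Section~\ref{sec:local}. Section~\ref{sec:cusp} checks that the cusp
condition allows the construction, and Section~\ref{sec:A} proves
Theorem~A. For completeness, Section~\ref{sec:maps} constructs the
manifolds of mappings. Theorem~B and Corollary~C are proved in
Section~\ref{sec:B}.

\section{Preliminaries and notation}\label{sec:prelim}

\begin{setup}[Smooth functions]
We write $B(z,t)$ for the open Euclidean ball in $\R^d$, $d\ge1$. A set
$A$ is \emph{regular} if its interior $A^\circ$ is dense in it. A
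continuous function $f$ on a regular set $A\subset\R^d$ is \emph{smooth}
if it is smooth on $A^\circ$ and all its partial derivatives extend
continuously to $A$. For $S\subset A$ put
\[
 |f|_{j,S}=\max_{|\alpha|=j}\,\sup_S|\partial^\alpha f|,
 \qquad
 \|f\|_{n,S}=\max_{j\le n}|f|_{j,S}.
\]
Let $C_b^\infty(A)$ be the space of smooth $f$ with $\|f\|_{n,A}<\infty$
for all $n$. By continuity, the chain rule holds whenever the inner map
takes interior points to interior points. Smooth maps, vector bundles and
sections over a closed regular set $X\subset M$ can therefore be defined
in charts. The case $X=M$ is always allowed. We identify the domain of a
chart with its image in $\R^d$.
\end{setup}

\begin{setup}[Spaces of sections]
For a vector bundle $E\to X$ of finite rank, $\Gamma_c(X,E)$ is the space
of compactly supported smooth sections. A basis of zero neighbourhoods
consists of the sets
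\begin{equation}\label{eq:box}
 \{\sigma : \|\sigma\|_{n_j,L_j}<\varepsilon_j\text{ for all }j\}.
\end{equation}
Here $n_j\in\N_0$, $\varepsilon_j>0$, and $(L_j)$ is a locally finite
family of compact subsets of $X$. Each $L_j$ lies in a chart with a
trivialisation of $E$, in which the seminorm is computed. This is the
fine very strong topology on sections; for compact $X$ it is the
compact-open $C^\infty$-topology. Restriction to a closed regular subset
is clearly continuous.

In Theorem~A of \cite{RS}, the space $\Gamma_c(C,E)$ carries the quotient
topology from $\Gamma_c(M,E)$. We prove the theorem for the topology
\eqref{eq:box}. A continuous map with a continuous right inverse is a
quotient map, so the two topologies then coincide.
\end{setup}

\begin{setup}[Submersions]
Smoothness on open subsets of locally convex spaces is meant in
Bastiani's sense: all iterated directional derivatives exist and are
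jointly continuous in the point and the directions. A smooth map between
locally convex manifolds is a \emph{submersion} if, in suitable charts
around each point and its image, it is the restriction of a continuous
linear map having a continuous linear right inverse \cite{Gl0}.
Equivalently, it is locally a projection out of a product.
\end{setup}

\section{An extension operator for linear spaces of functions}
\label{sec:local}

Let $A\subset\R^d$ be regular. Call a rectifiable path in $A$
\emph{admissible} if all but finitely many of its points lie in
$A^\circ$. Let $A(z,\ell)$ be the set of endpoints of admissible paths
that start at $z$ and have length at most $\ell$.

\begin{definition}
Let $K\subset A$ be compact. The pair $(A,K)$ is \emph{accessible} if
there are $\lambda\ge1$, $s\in(0,1]$ and $t_*>0$ such that, for all
$z\in K$ and $0<t\le t_*$, the set $A(z,\lambda t^s)$ contains
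$A\cap B(z,t)$ and also contains some open ball of radius $t$.
\end{definition}

We need one inequality. Let $h$ be smooth on $A$, and let $\psi\ge0$ be a
test function of integral $1$ supported in $A(z,\ell)$. Then
\begin{equation}\label{eq:mean}
 |h|_{j,A(z,\ell)}\le
 \max_{|\alpha|=j}\Bigl|\int\psi\,\partial^\alpha h\Bigr|
 +2\sqrt d\,\ell\,|h|_{j+1,A(z,\ell)}.
\end{equation}
Indeed, an admissible path from $z$ of length at most $\ell$ stays in
$A(z,\ell)$. After erasing loops, it lies outside $A^\circ$ for only
finitely many parameter values. The fundamental theorem of calculus
between these values, together with continuity, shows that
$\partial^\alpha h$ changes along the path by at most
$\sqrt d\,\ell\,|h|_{j+1,A(z,\ell)}$. Any two values of
$\partial^\alpha h$ on $A(z,\ell)$ thus differ by at most twice this
amount, and averaging one of them against $\psi$ gives \eqref{eq:mean}.

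\begin{lemma}\label{lem:poly}
Let $(A,K)$ be accessible with $t_*=1$. There are linear maps $P_{z,t}$
from $C_b^\infty(A)$ to the polynomials on $\R^d$, for $z\in K$ and
$0<t\le1$, with the following properties.
\begin{enumerate}
\item[(a)] $\|P_{z,t}f\|_{m,B(z,t)}\le t^{-2}\|f\|_{0,A}$ for every
$m\in\N_0$.
\item[(b)] For all $m,q\in\N_0$ there are $n$ and $c$, independent of
$z$, $t$ and $f$, such that
\[
 \|f-P_{z,t}f\|_{m,A\cap B(z,t)}\le c\,t^q\|f\|_{n,A}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(B(0,1))$ with $\psi\ge0$ and $\int\psi=1$. Put
\[
 \kappa=2\sqrt d\,\lambda,\qquad
 b_j=\max\Bigl\{1,\ \max_{|\alpha|=j}\int|\partial^\alpha\psi|\Bigr\},
 \qquad a_n=\sum_{j=0}^n\kappa^jb_j .
\]
The sequence $(a_n)$ increases from $a_0=1$ to infinity. Given $z$ and
$t$, let $\nu$ be the largest integer with $a_\nu\le1/t$. For $j\ge0$ set
\[
 t_j=t^{1/(j+1)},\qquad A_j=A(z,\lambda t_j^s),\qquad
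 V_j=\overline{B(z,\lambda t_j^s)} .
\]
The sets $A_j\subset V_j$ increase with $j$, and we have
$B(z,t)\subset V_0$ and $A\cap B(z,t)\subset A_0$. Choose balls
$B(x_j,t_j)\subset A_j$ and let $\psi_j(x)=t_j^{-d}\psi((x-x_j)/t_j)$.

Define $P=P_{z,t}f$ to be the polynomial of degree at most $\nu$ with
\begin{equation}\label{eq:interp}
 \int\psi_{|\alpha|}\,\partial^\alpha P
 =\int\psi_{|\alpha|}\,\partial^\alpha f
 \qquad\text{for all }|\alpha|\le\nu .
\end{equation}
The left side is $\alpha!$ times the coefficient of $x^\alpha$ in $P$,
plus a combination of coefficients of higher degree. The system is
therefore triangular, and it has a unique solution, which is linear in
$f$.

\emph{Proof of} (a). For $|\alpha|=j$, integration by parts bounds the
right side of \eqref{eq:interp} by
$b_jt_j^{-j}\|f\|_{0,A}\le b_jt^{-1}\|f\|_{0,A}$. Apply \eqref{eq:mean} to
$P$, with $\R^d$ in place of $A$. This gives
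\[
 |P|_{j,V_j}\le b_jt^{-1}\|f\|_{0,A}+\kappa\,|P|_{j+1,V_{j+1}}
 \qquad(j\le\nu).
\]
The derivatives of $P$ of order greater than $\nu$ vanish. Hence, for
every $j$,
\begin{equation}\label{eq:bound}
 |P|_{j,V_j}\le a_\nu t^{-1}\|f\|_{0,A}\le t^{-2}\|f\|_{0,A},
\end{equation}
which implies (a).

\emph{Proof of} (b). Let $h=f-P$. By \eqref{eq:bound},
\begin{equation}\label{eq:crude}
 |h|_{j,A_j}\le2t^{-2}\|f\|_{j,A}\qquad\text{for every }j,
\end{equation}
while \eqref{eq:mean} and \eqref{eq:interp} give
\begin{equation}\label{eq:gain}
 |h|_{j,A_j}\le\kappa\,t^{s/(j+1)}\,|h|_{j+1,A_{j+1}}
 \qquad\text{for }j\le\nu .
\end{equation}
Choose $n>m$ so large that
\[
 s\Bigl(\frac1{m+1}+\frac1{m+2}+\dots+\frac1n\Bigr)\ge q+2,
\]
and let $j\le m$. If $a_n\le1/t$, then $n\le\nu$. We iterate
\eqref{eq:gain} from order $j$ up to order $n$ and then use
\eqref{eq:crude}:
\[
 |h|_{j,A_j}\le\kappa^nt^{q+2}|h|_{n,A_n}\le2\kappa^nt^q\|f\|_{n,A}.
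\]
If $a_n>1/t$, then \eqref{eq:crude} alone gives
$|h|_{j,A_j}\le2a_n^{q+2}t^q\|f\|_{n,A}$. Since $\kappa^n\le a_n$ and
$A\cap B(z,t)\subset A_j$, assertion (b) holds with $c=2a_n^{q+2}$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $(A,K)$ be accessible. There is a linear map
$T\colon C_b^\infty(A)\to C_b^\infty(\R^d)$ with $Tf=f$ on $K$, such that
for every $m$ there are $n$ and $c$ with
$\|Tf\|_{m,\R^d}\le c\,\|f\|_{n,A}$.
\end{proposition}

\begin{proof}
After a dilation we may assume $t_*=1$. Choose a lattice
$\Lambda\subset\R^d$ and a test function $\theta\ge0$ with
$\diam\supp\theta\le\frac12$ and $\sum_{u\in\Lambda}\theta(x-u)=1$. For
$k\ge0$ put $\theta_{k,u}(x)=\theta(2^kx-u)$, and let $I_k$ be the finite
set of those $u$ for which $\supp\theta_{k,u}$ meets $K$. For $u\in I_k$
pick $z_{k,u}\in K\cap\supp\theta_{k,u}$, and let $p_{k,u}$ be the
polynomial $P_{z_{k,u},2^{-k}}f$. Define
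\begin{gather*}
 S_k=\sum_{u\in I_k}\theta_{k,u}\,p_{k,u},\qquad
 R_k=\sum_{u\in I_k}\sum_{v\in I_{k+1}}
 \theta_{k,u}\,\theta_{k+1,v}\,(p_{k+1,v}-p_{k,u}),\\
 Tf=S_0+\sum_{k\ge0}R_k .
\end{gather*}

\emph{Convergence.} Fix $m$, and let $n$ be given by
Lemma~\ref{lem:poly}(b) for derivatives of order at most $2m+2$ and
$q=m+1$. The constants $c$ below do not depend on $k,u,v,x$ or $f$. Put
$t=2^{-k}$, $g=p_{k+1,v}-p_{k,u}$ and $w=z_{k+1,v}$, and let
$x\in\supp\theta_{k,u}\cap\supp\theta_{k+1,v}$. Then $|x-w|\le t/4$ and
$|x-z_{k,u}|\le t/2$, so the segment $[w,x]$ lies in both $B(z_{k,u},t)$
and $B(w,t/2)$. Comparing both polynomials with $f$ at $w\in A$, we get
from (b) that
\[
 |\partial^\beta g(w)|\le c\,t^{m+1}\|f\|_{n,A}\qquad(|\beta|\le2m+2).
\]
By (a), all derivatives of $g$ are bounded on $[w,x]$ by
$5t^{-2}\|f\|_{0,A}$. For $|\alpha|\le m$, expand $\partial^\alpha g$
about $w$ by Taylor's formula, with remainder of order $m+3$:
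\[
 |\partial^\alpha g(x)|
 \le c\,t^{m+1}\|f\|_{n,A}+c\,t^{m+3}t^{-2}\|f\|_{0,A}
 \le c\,t^{m+1}\|f\|_{n,A}.
\]
The derivatives of $\theta_{k,u}\theta_{k+1,v}$ of order at most $m$ are
bounded by $c\,t^{-m}$, and the supports of these products have overlap
bounded independently of $k$. Leibniz's rule now gives
\[
 \|R_k\|_{m,\R^d}\le c\,2^{-k}\|f\|_{n,A}.
\]
Also $\|S_0\|_{m,\R^d}\le c\,\|f\|_{0,A}$ by (a). So the series converges
uniformly with all derivatives, and $T$ satisfies the stated estimates.

\emph{Values on $K$.} On $K$ we have $\sum_{u\in I_k}\theta_{k,u}=1$ for
every $k$, and therefore $R_k=S_{k+1}-S_k$. Thus $Tf=\lim_kS_k$ on $K$.
By (b) with $m=0$ and $q=1$, this limit is $f$.
\end{proof}

\section{The cusp condition}\label{sec:cusp}

Write $\dist$ for the Riemannian distance on $M$. Admissible paths in a
subset of $M$ are defined as in $\R^d$.

\begin{definition}[\cite{RS}]\label{def:cusp}
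A closed set $C\subset M$ satisfies the \emph{cusp condition} if it has
both of the following properties.
\begin{enumerate}
\item \emph{No narrow fjords.} Each point of $C$ has a compact
neighbourhood $K_0$ in $C$, with constants $p\in\N$ and $c_0>0$, such
that any $y,z\in K_0$ are joined by an admissible path in $C$ of length
at most $c_0\dist(y,z)^{1/p}$.
\item \emph{At worst polynomial outward cusps.} For each compact
$L\subset M$ there are $\varepsilon_0,\rho>0$ and $r\ge1$ such that, for
$z\in L\cap\partial C$ and $0<\varepsilon<\varepsilon_0$, the set
$\{y\in C:\dist(y,z)<\varepsilon\}$ contains a metric ball of $M$ of
radius $\rho\varepsilon^r$.
\end{enumerate}
\end{definition}

We call a closed regular set $C\subset M$ \emph{accessible} if each
$x\in C$ lies in a chart $U$ and has a compact neighbourhood $K$ in
$C\cap U$ such that the pair $(C\cap U,K)$ is accessible.

\begin{lemma}\label{lem:cusp}
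A closed set satisfying the cusp condition is accessible.
\end{lemma}

\begin{proof}
By (2), the set $C$ is regular. Given $x\in C$, choose a relatively
compact chart $U$ around $x$ such that $A=C\cap U$ lies in $K_0$, and
such that $\dist$ and the Euclidean distance on $U$ agree up to constant
factors. Let $K$ be a compact neighbourhood of $x$ in $A$, and let
$z\in K$. We take $t$ and $\varepsilon$ so small, uniformly in $z$, that
all balls and paths below stay in $U$. Constants are independent of $z$
and $t$. Condition (1) gives
\begin{equation}\label{eq:fjord}
 A\cap B(z,t)\subset A(z,c_1t^{1/p}).
\end{equation}

Take the constants of (2) for $L=\overline U$; we may assume $\rho\le1$.
We claim that $\{y\in C:\dist(y,z)<2\varepsilon\}$ contains a metric ball
of radius $\rho\varepsilon^r$. This is clear if the metric
$\varepsilon$-ball about $z$ lies in $C$. Otherwise some path of length
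less than $\varepsilon$ leads from $z$ out of $C$. It meets $\partial C$,
and we apply (2) at a meeting point.

Now let $\rho\varepsilon^r$ be a suitable constant multiple of $t$. The
claim shows that $A\cap B(z,c_2t^{1/r})$ contains a Euclidean ball of
radius $t$, for some $c_2\ge1$. It also contains $A\cap B(z,t)$. By
\eqref{eq:fjord}, with $c_2t^{1/r}$ in place of $t$, the pair $(A,K)$ is
accessible with $s=1/(pr)$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

In view of Lemma~\ref{lem:cusp}, Theorem~A is a consequence of the case
$D=M$ of the next statement. General $D$ is needed for Corollary~C.

\begin{theorem}\label{thm:linear}
Let $C\subset D\subset M$ be closed regular sets with $C$ accessible, and
let $E\to D$ be a vector bundle of finite rank. Then the restriction map
$\Gamma_c(D,E)\to\Gamma_c(C,E)$ has a continuous linear right inverse
$\cE$.
\end{theorem}

\begin{proof}
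If $(A,K)$ is accessible, then so is $(A\cap U',K')$ for $U'$ open and
$K'\subset K\cap U'$ compact, because short paths starting in $K'$ stay
in $U'$. We can therefore choose a locally finite family $(U_i)_{i\ge1}$
of relatively compact open subsets of $M$, and functions
$\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i=1$ on $C$, as follows.
Each $\overline{U_i}$ lies in a chart, the bundle $E$ is trivialised over
the part of $D$ in that chart, and the pair
$(C\cap U_i,\ C\cap\supp\chi_i)$ is accessible in it.

Let $T_i$ be the operator of Proposition~\ref{prop:local} for this pair.
It can be applied to the components of $\sigma\in\Gamma_c(C,E)$, whose
derivatives are bounded on the compact set $C\cap\overline{U_i}$. Put
\[
 \cE\sigma=\sum_i\chi_i\,T_i(\sigma|_{C\cap U_i}),
\]
where each summand is read as a section over $D\cap U_i$ and extended by
zero. Only finitely many $U_i$ meet $\supp\sigma$, so the sum is finite
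and $\cE\sigma\in\Gamma_c(D,E)$. On $C$ it equals
$\sum_i\chi_i\sigma=\sigma$.

For continuity, take a zero neighbourhood \eqref{eq:box} in
$\Gamma_c(D,E)$. Each $U_i$ meets only finitely many $L_j$. Hence
Proposition~\ref{prop:local} gives $m_i$ and $\delta_i>0$ such that
\[
 \|\sigma\|_{m_i,C\cap\overline{U_i}}<\delta_i
 \quad\Longrightarrow\quad
 \|\chi_i\,T_i(\sigma|_{C\cap U_i})\|_{n_j,L_j}<2^{-i}\varepsilon_j
 \ \text{ for all }j .
\]
The conditions on the left, for all $i$, define a zero neighbourhood in
$\Gamma_c(C,E)$. Summing over $i$ shows that $\cE$ maps it into the given
one.
\end{proof}

\section{Manifolds of mappings}\label{sec:maps}

This section contains only the standard construction of canonical charts,
due in this form to Michor \cite{Mi1}; see \cite{RS,GS} for sources with
rough boundary. We include it so that nothing about $C^\infty(C,N)$ has
to be assumed. Let $X\subset M$ be closed and regular. We begin with a
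version of the $\Omega$-lemma \cite[8.7]{Mi1}.

\begin{lemma}\label{lem:omega}
Let $E,E'$ be vector bundles of finite rank over $X$, let $O\subset E$ be
open, and let $\Phi\colon O\to E'$ be smooth and fibre-preserving.
Suppose that, for $x$ outside some compact set, $\Phi(0_x)=0_x$ whenever
$0_x\in O$. Then $V=\{\sigma\in\Gamma_c(X,E):\sigma(X)\subset O\}$ is
open, and the map $\Phi_*\colon V\to\Gamma_c(X,E')$,
$\sigma\mapsto\Phi\circ\sigma$, is smooth.
\end{lemma}

\begin{proof}
By subdividing and adding sets, we may restrict attention in
\eqref{eq:box} to families $(L_j)$ that cover $X$ and whose charts
trivialise both bundles. Let $\sigma\in V$. A section uniformly close to
$\sigma$ on $L_j$ maps $L_j$ into $O$, so $V$ is open. In coordinates,
the derivatives of $\Phi\circ\sigma$ of order at most $n$ at $x$ are
continuous functions of $x$ and of the derivatives of $\sigma$ of order
at most $n$ at $x$. By compactness of $L_j$, the seminorm
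$\|\Phi_*\sigma'-\Phi_*\sigma\|_{n_j,L_j}$ is therefore small when
$\|\sigma'-\sigma\|_{n_j,L_j}$ is small. So $\Phi_*$ is continuous.

The fibre derivative
$\Phi'(u,v)=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}\Phi(u+tv)$, defined
on $\{(u,v)\in E\oplus E:u\in O\}$, again satisfies the hypotheses. Hence
$\Phi'_*$ is continuous on $V\times\Gamma_c(X,E)$. For
$\eta\in\Gamma_c(X,E)$ and small $t\ne0$, the identity
\[
 \frac{\Phi_*(\sigma+t\eta)-\Phi_*\sigma}{t}
 =\int_0^1\Phi'_*(\sigma+at\eta,\eta)\dd a
\]
holds pointwise on $X$, and may be differentiated in $x$ under the
integral. As $t\to0$, the left side thus tends to $\Phi'_*(\sigma,\eta)$
in each seminorm $\|\cdot\|_{n_j,L_j}$. All these sections are supported
in $\supp\eta$, which meets finitely many $L_j$, so the convergence holds
in $\Gamma_c(X,E')$. Consequently $\Phi_*$ is $C^1$ with derivative
$\Phi'_*$. This is a map of the same kind, and smoothness follows by
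induction.
\end{proof}

\begin{setup}[Canonical charts]
Let $\pi\colon TN\to N$ be the projection. Fix a local addition on $N$:
a smooth map $\Sigma\colon\Omega\to N$ on an open neighbourhood of the
zero section of $TN$, such that $\Sigma(0_y)=y$ and $\Theta=(\pi,\Sigma)$
is a diffeomorphism onto an open subset of $N\times N$. A Riemannian
exponential map provides one. For $f\in C^\infty(X,N)$, let $U_f$ consist
of the smooth maps $g$ that agree with $f$ off a compact set and satisfy
$(f,g)(X)\subset\Theta(\Omega)$. Then
\[
 \varphi_f\colon U_f\to\Gamma_c(X,f^*TN),\qquad
 \varphi_f(g)=\Theta^{-1}\circ(f,g),
\]
is a bijection onto the open set of sections with values in $\Omega$. Its
inverse is $\sigma\mapsto\Sigma\circ\sigma$.

If $U_f\cap U_g\ne\emptyset$, then $f=g$ off a compact set, and
$\varphi_g\circ\varphi_f^{-1}=\Phi_*$, where
\[
 \Phi(u)=\Theta^{-1}\bigl(g(x),\Sigma(u)\bigr),\qquad u\in(f^*TN)_x,
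\]
on the open set where this is defined. By Lemma~\ref{lem:omega}, the
change of charts is smooth and has open domain. The same argument
compares charts coming from two local additions. The resulting manifold
$C^\infty_{\fS}(X,N)$ is Hausdorff, since point evaluations are
continuous. When $X$ has corners, or is compact with rough boundary, this
is the atlas used in \cite{Mi1} and \cite{RS}, so the manifolds are the
same as theirs.
\end{setup}

\section{Submanifolds with rough boundary and the proof of Theorem B}
\label{sec:B}

\begin{definition}[\cite{RS}]\label{def:rough}
A subset $C\subset M$ is a \emph{submanifold with rough boundary} if each
of its points lies in a chart $U$ in which $C\cap U$ is regular and
locally convex. The latter means that each point of $C\cap U$ has a
convex neighbourhood in $C\cap U$. Submanifolds \emph{with corners} are
the special case in which $C\cap U$ is relatively open in a quadrant
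$[0,\infty)^k\times\R^{d-k}$.
\end{definition}

\begin{lemma}\label{lem:rough}
A closed submanifold $C$ with rough boundary is accessible.
\end{lemma}

\begin{proof}
Shrink a chart around $x\in C$ to a small ball $U$. Then $A=C\cap U$ is
bounded and convex, and it contains a ball $B(a,\rho)$. Let $K$ be a
compact neighbourhood of $x$ in $A$. For $z\in K$ and $0<t\le\rho$ put
$z_t=z+(t/\rho)(a-z)$. By convexity, $B(z_t,t)\subset A$. For $y\in A$,
the broken line from $z$ through the interior point $z_t$ to $y$ lies in
$A^\circ$ except possibly for its endpoints. If $y$ belongs to $B(z_t,t)$
or to $A\cap B(z,t)$, its length is at most $(1+2\diam(A)/\rho)\,t$. So
$(A,K)$ is accessible with $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem B and Corollary C]
Let $D$ be $M$ or the set in Corollary~C. By Lemma~\ref{lem:cusp} or
Lemma~\ref{lem:rough}, the set $C$ is accessible. Take
$F\in C^\infty(D,N)$ and put $f=F|_C$. Since $C$ is closed, restriction
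maps $U_F$ into $U_f$. The canonical charts are defined pointwise, so on
$\varphi_F(U_F)$ the map $\varphi_f\circ\res^D_C\circ\varphi_F^{-1}$
agrees with the continuous linear map
\[
 \res_C\colon\Gamma_c(D,F^*TN)\to\Gamma_c(C,f^*TN),\qquad
 \sigma\mapsto\sigma|_C .
\]
In particular $\res^D_C$ is smooth. By Theorem~\ref{thm:linear}, the map
$\res_C$ has a continuous linear right inverse $\cE$. The isomorphism
\[
 \Gamma_c(D,F^*TN)\to\Gamma_c(C,f^*TN)\times\ker\res_C,\qquad
 \sigma\mapsto\bigl(\sigma|_C,\ \sigma-\cE(\sigma|_C)\bigr),
\]
turns it into the projection onto the first factor. Hence $\res^D_C$ is a
submersion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} E.~Bierstone, \emph{Differentiable functions},
Bol. Soc. Brasil. Mat. \textbf{11} (1980), 139--189.

\bibitem{CMS} A.~S.~Cavaretta, C.~A.~Micchelli and A.~Sharma,
\emph{Multivariate interpolation and the Radon transform},
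Math. Z. \textbf{174} (1980), 263--279.

\bibitem{Fr} L.~Frerick, \emph{Extension operators for spaces of infinite
differentiable Whitney jets}, J. Reine Angew. Math. \textbf{602} (2007),
123--154.

\bibitem{FJW1} L.~Frerick, E.~Jord\'a and J.~Wengenroth, \emph{Tame linear
extension operators for smooth Whitney functions}, J. Funct. Anal.
\textbf{261} (2011), 591--603.

\bibitem{FJW2} L.~Frerick, E.~Jord\'a and J.~Wengenroth, \emph{Whitney
extension operators without loss of derivatives}, Rev. Mat. Iberoam.
\textbf{32} (2016), 377--390.

\bibitem{Gl0} H.~Gl\"ockner, \emph{Fundamentals of submersions and
immersions between infinite-dimensional manifolds}, arXiv:1502.05795.

\bibitem{Gl} H.~Gl\"ockner, \emph{Smoothing operators for vector-valued
functions and extension operators}, arXiv:2006.00254.

\bibitem{GS} H.~Gl\"ockner and A.~Schmeding, \emph{Manifolds of mappings
on cartesian products}, arXiv:2109.01804.

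\bibitem{Go} A.~Goncharov, \emph{Extension via interpolation},
Banach Center Publ. \textbf{68} (2005), 43--49.

\bibitem{Mi1} P.~W.~Michor, \emph{Manifolds of differentiable mappings},
Shiva Publishing, 1980.

\bibitem{Mi2} P.~W.~Michor, \emph{Manifolds of mappings for continuum
mechanics}, arXiv:1909.00445.

\bibitem{PP} W.~Paw{\l}ucki and W.~Ple\'sniak, \emph{Extension of
$C^\infty$ functions from sets with polynomial cusps}, Studia Math.
\textbf{88} (1988), 279--287.

\bibitem{RS} D.~M.~Roberts and A.~Schmeding, \emph{Extending Whitney's
extension theorem: nonlinear function spaces}, Ann. Inst. Fourier
\textbf{71} (2021); arXiv:1801.04126.

\bibitem{Se} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined
in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

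\bibitem{Ti} M.~Tidten, \emph{Fortsetzungen von $C^\infty$-Funktionen,
welche auf einer abgeschlossenen Menge in $\R^n$ definiert sind},
Manuscripta Math. \textbf{27} (1979), 291--312.

\bibitem{Wh} H.~Whitney, \emph{Analytic extensions of differentiable
functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36}
(1934), 63--89.

\end{thebibliography}

\end{document}
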